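# The sharp spectral condition for $C^1$ linearization under $\mu$-dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha\in(0,1]$ we determine exactly which $\mu$-dichotomy spectra guarantee uniform $C^1$ linearization of all small $C^{1,\alpha}$ perturbations. For $\alpha=1$ this replaces the spectral gap condition of Backes, Dragičević and Zhang by a Belitskii-type non-resonance condition, which is also necessary. The conjugacies are global and uniformly $C^{1,\beta}$ near the origin. We also determine the critical Hölder exponent for $C^1$ linearization for every hyperbolic matrix, in every dimension.

## 1. Introduction

### Setting

Time $n$ ranges over $\mathbb Z$ or $\{0,1,\dots\}$. Let $(\mu_n)$ be positive and strictly increasing, with $\mu_0=1$, $\mu_n\to\infty$ and $\mu_{n+1}/\mu_n\le\theta$. In the two-sided case assume also that $\mu_n\to0$ as $n\to-\infty$. Put
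$$t_n=\log\mu_n,\qquad \tau_n=\frac{\mu_{n+1}-\mu_n}{\mu_n},\qquad\text{so that}\quad t_{n+1}-t_n\le\tau_n\le\theta(t_{n+1}-t_n).$$

Let $A_n$ be invertible operators on a real Hilbert space $X$, for example $\mathbb R^d$, whose evolution family has bounded growth:
$$\|\mathcal A(m,n)\|\le Ke^{a|t_m-t_n|}.\tag{1}$$
A real number $\gamma$ lies outside the *$\mu$-dichotomy spectrum* $\Sigma$ if there are projections $Q_n$ with $A_nQ_n=Q_{n+1}A_n$, and constants $K',\lambda>0$, such that
$$\begin{aligned}\|\mathcal A(m,n)Q_n\|&\le K'e^{(\gamma-\lambda)(t_m-t_n)}&&(m\ge n),\\ \|\mathcal A(m,n)(I-Q_n)\|&\le K'e^{(\gamma+\lambda)(t_m-t_n)}&&(m\le n).\end{aligned}\tag{2}$$

Fix $\alpha\in(0,1]$ and write $[\,\cdot\,]_\alpha$ for the Hölder seminorm. We study $x_{n+1}=A_nx_n+g_n(x_n)$, where $g_n:X\to X$ is $C^1$ and
$$g_n(0)=0,\quad Dg_n(0)=0,\quad \sup\|Dg_n\|\le\eta\tau_n,\quad [Dg_n]_\alpha\le M\tau_n.\tag{3}$$

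Throughout, $I_i=[a_i,b_i]$ with $a_1\le b_1<\dots<a_r\le b_r$. The word *uniform* means independent of time.

### Previous results

Suppose $\Sigma=\bigcup I_i$ and $b_p<0<a_{p+1}$. For $\alpha=1$ and small $\eta$, Backes, Dragičević and Zhang [1] obtain global $C^1$ conjugacies to the linear part, with uniform derivative bounds near $0$. They assume the gap condition
$$a_{p+1}-b_p>\max(b_r,-a_1)\tag{G}$$
and the band condition
$$b_i-a_i<-b_p\quad(i\le p),\qquad b_i-a_i<a_{p+1}\quad(i>p).\tag{B}$$
(In [1], (B) is printed with $\le$; see the remark below.) These conditions come from Zhang–Zhang–Jarczyk [13] for Banach spaces and Dragičević–Zhang–Zhang [5] for exponential dichotomies. Sternberg-type nonautonomous theorems [3, 4] belong to a different regime, with higher smoothness and higher-order non-resonance.

More is known when the spectrum consists of points. Extending Hartman [6], Belitskii [2] stated that a hyperbolic $C^{1,1}$ germ in $\mathbb R^d$ is $C^1$ linearizable if no eigenvalue modulus is the product of a stable and an unstable one. Zhang, Lu and Zhang [11] point out an additional invariance assumption in his proof. They prove the theorem for $C^2$ maps, including random ones, and obtain $C^{1,\beta}$ conjugacies for $C^{2,\alpha}$ maps.

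For $\alpha<1$, Newhouse [9] treats one stable and one unstable band, and Lu–Zhang–Zhang [7] treat finite-dimensional contractions. The sharp exponent is known in the plane, by Zhang–Zhang [12]. Tong and Li [10] recently completed the planar theory for general moduli of continuity.

### New results

Everything is governed by one condition:
$$\boxed{\,I_i\cap[\,a_j+\alpha a_k,\ \alpha b_j+b_k\,]=\varnothing\quad\text{whenever } j\le i\le k.\,}\tag{N$_\alpha$}$$
This condition is open and is invariant under dilation of the intervals. The case $i=j=k$ implies $0\notin I_i$.

**Theorem A (sufficiency).** Assume (1), and suppose $\Sigma\subset\bigcup I_i$, where the intervals satisfy (N$_\alpha$). There are $\beta>0$, depending only on $\alpha$ and the intervals, and $\eta_0>0$ with the following property. If (3) holds with $\eta\le\eta_0$ and any $M$, then there are $C^1$ diffeomorphisms $\psi_n:X\to X$ such that
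$$\psi_{n+1}\circ(A_n+g_n)=A_n\psi_n,\qquad\psi_n(0)=0,\qquad D\psi_n(0)=I.$$
Moreover, $\psi_n$ and $\psi_n^{-1}$ are uniformly bounded in $C^{1,\beta}$ on a uniform ball about $0$.

The same holds for $x'=A(t)x+g(t,x)$ on $[1,\infty)$, with $A$, $g$, $D_xg$ continuous and $\mu$ a positive, strictly increasing, unbounded $C^1$ function. Here $t_n,\tau_n$ are replaced by $\log\mu(t)$ and $\mu'(t)/\mu(t)$. No bound on $\mu(t+1)/\mu(t)$ is needed.

A *uniform Lipschitz linearization* is a sequence of local homeomorphisms $\psi_n$ fixing $0$ such that, on a uniform ball, the conjugacy equation holds and $\psi_n^{\pm1}$ are uniformly Lipschitz.

**Theorem B (necessity).** Suppose $I_1,\dots,I_r$ violate (N$_\alpha$). For every sequence $\mu$ as above, there are

- diagonal matrices $A_n$ on $\mathbb R^{r+3}$ satisfying (1), with $\Sigma=\bigcup I_i$, and
- a compactly supported $C^{1,\alpha}$ map $q$ with $q(0)=0$ and $Dq(0)=0$,

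such that $A_n+\eta\tau_nq$ has no uniform Lipschitz linearization for any $\eta>0$. If $\alpha=1$, then $q$ is $C^\infty$ and quadratic near $0$.

**Theorem C (critical exponent).** Let $A\in GL(d,\mathbb R)$ be hyperbolic, and let $\lambda_1<\dots<\lambda_r$ be the logarithms of its eigenvalue moduli. Put
$$\alpha_*(A)=\max_{j\le i\le k}\ \min\left\{\frac{\lambda_i-\lambda_j}{\max(\lambda_k,0)},\ \frac{\lambda_k-\lambda_i}{\max(-\lambda_j,0)}\right\},$$
where a fraction with denominator zero is $+\infty$.

1. If $\alpha>\alpha_*(A)$, every $C^{1,\alpha}$ germ fixing $0$ with linear part $A$ is $C^{1,\beta}$ linearizable for some $\beta>0$.
2. If $\alpha\le\alpha_*(A)$, some such germ is not $C^1$ linearizable.

**Comparison with [1].** For hyperbolic $\Sigma=\bigcup I_i$, condition (N$_1$) is equivalent to (B) together with
$$\Sigma\cap(I_j+I_k)=\varnothing\qquad(j\le p<k).$$
Condition (G) says that all these sums lie in the central gap $(b_p,a_{p+1})$. We allow them to lie in any gaps.

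For example, intervals of radius less than $1/3$ about $-3,-1,1$ satisfy (N$_1$) and violate (G). The spectrum $\{-3,-1,1\}$ satisfies (N$_\alpha$) exactly when $\alpha>2/3$.

Theorem C contains Belitskii's statement in its original $C^{1,1}$ regularity, with a $C^{1,\beta}$ conjugacy. It also contains the planar threshold $1-\lambda_2/\lambda_1$ of [12]. We do not optimize $\beta$.

**Remark.** The spectrum $[-2,-1]\cup\{2\}$ satisfies (G) and the non-strict form of (B), but violates (N$_1$). The conjugacies constructed in [1] fix the origin, so Theorem B shows that the band inequalities there must be strict, as they are in [5].

**Method.** Splitting a nonlinearity into pieces that are summed forwards or backwards along orbits is classical; compare [2, 6]. The new ingredient is a norm, defined by infima along orbits, in which both this summation and multiplication by a Hölder operator field are bounded. No invariant manifolds or foliations are used. We also use time rescaling, as in [1] following Dragičević and Silva, and Nelson's wave operators [8]. The counterexamples develop Hartman's resonant term $xz$ from [6].

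## 2. The local theorem

For $n\in\mathbb Z$, let $X_n=E_1(n)\oplus\dots\oplus E_r(n)$ be Banach spaces with norm $|x|=\max_i|x_i|$. Let $A_n:X_n\to X_{n+1}$ be linear and map $E_i(n)$ onto $E_i(n+1)$, with
$$e^{a_i}|x|\le|A_nx|\le e^{b_i}|x|\qquad(x\in E_i(n)).\tag{4}$$
Assume there are cutoffs $\chi_n:X_n\to[0,1]$, uniformly bounded in $C^{1,\alpha}$, equal to $1$ on a uniform ball about $0$ and equal to $0$ for $|x|\ge1/2$. If the $E_i(n)$ are Hilbert spaces, take $\prod_i\chi^0(|x_i|^2)$ for a suitable smooth function $\chi^0$.

**Proposition 1.** Assume (N$_\alpha$). Let $F_n=A_n\circ(\mathrm{id}+f_n)$ on a uniform ball, where $f_n(0)=0$, $Df_n(0)=0$ and $\sup_n[Df_n]_\alpha<\infty$. Then there are $\beta>0$ and maps $H_n=\mathrm{id}+h_n$ satisfying, on a uniform ball,
$$H_{n+1}\circ A_n=F_n\circ H_n,\qquad h_n(0)=0,\quad Dh_n(0)=0,\quad\sup_n[Dh_n]_\beta<\infty.$$
The exponent $\beta$ depends only on $\alpha$ and on the intervals up to dilation. If the data are independent of $n$, so is $H_n$.

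In the proof we work on the disjoint union of the $X_n$ and drop the index $n$. All norms include a supremum over $n$. Let $P_{jk}$ be the coordinate projection onto $E_j\oplus\dots\oplus E_k$, with $P_{jk}=0$ if $j>k$.

### Step 1. A spectral gap for each pair $j\le k$

Set $b_0=-\infty$ and $a_{r+1}=+\infty$. Define
$$\sigma^-_{jk}=a_j+\alpha\max(a_k,0),\qquad\sigma^+_{jk}=b_k+\alpha\min(b_j,0),\qquad c(j,k)=\#\{i\in\{1,\dots,r\}:b_i<\sigma^-_{jk}\}.$$
The function $c(j,k)$ is nondecreasing in each argument. For $c=c(j,k)$ we claim that
$$b_c<\sigma^-_{jk},\qquad\sigma^+_{jk}<a_{c+1}.\tag{5}$$

The first inequality holds by definition. For the second, put $i=c+1$. If $i>k$, then $a_i>b_k\ge\sigma^+_{jk}$. If $i\le k$, then $b_i\ge\sigma^-_{jk}$, so $i\ge j$ and $b_i\ge a_j+\alpha a_k$. Now (N$_\alpha$) gives $a_i>b_k+\alpha b_j\ge\sigma^+_{jk}$.

By (5), we can choose compact intervals $[\gamma_c^-,\gamma_c^+]\subset(b_c,a_{c+1})$, for $0\le c\le r$, so large that
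$$\gamma_c^-\le\sigma^-_{jk},\qquad\sigma^+_{jk}\le\gamma_c^+\qquad\text{whenever }c=c(j,k).\tag{6}$$
Let $\delta>0$ be the distance from their union to $\bigcup I_i$.

### Step 2. Weights

Consider pairs $z=(x,v)$ of vectors in the same $X_n$, with $|x|<1$. The maps $A$ and $P_{jk}$ act on both entries. Define
$$U_c(z)=\inf\{e^{-\gamma_c^+m}|A^mv|:\ m\le0,\ |A^mx|<1\},$$
$$V_c(z)=\inf\{e^{-\gamma_c^-m}|A^mv|:\ m\ge0,\ |A^mx|<1\}.$$
Put $W_c=\min(U_c,V_c)$ and $\Gamma_c(m)=\max(\gamma_c^+m,\gamma_c^-m)$.

**Lemma 2.**

(a) We have $U_c,V_c\le|v|$. The weight $U_c$ is nondecreasing in $c$, and $V_c$ is nonincreasing in $c$. Neither increases when $z$ is replaced by $P_{jk}z$.

(b) If $|A^mx|<1$, then $W_c(A^mz)\le e^{\Gamma_c(m)}W_c(z)$.

(c) If $z=P_{jk}z$ and $c=c(j,k)$, then
$$|x_j|^\alpha|v|,\ |x|^\alpha|v_j|\le U_c(z),\qquad |x_k|^\alpha|v|,\ |x|^\alpha|v_k|\le V_c(z).$$

*Proof.* (a) Take $m=0$ for the first claim. The numbers $\gamma_c^\pm$ increase with $c$. A coordinate projection enlarges the set of admissible $m$ and does not increase $|A^mv|$.

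(b) We have $W_c(z)=\inf\{e^{\Gamma_c(-l)}|A^lv|:l\in\mathbb Z,\ |A^lx|<1\}$, and $\Gamma_c$ is subadditive.

(c) Let $m\le0$ and $|A^mx|<1$. By (4) and $|x|<1$,
$$|x_j|^\alpha|v|\le e^{(b_k+\alpha\min(b_j,0))|m|}|A^mv|,\qquad |x|^\alpha|v_j|\le e^{(b_j+\alpha\min(b_k,0))|m|}|A^mv|.$$
Since $t-\alpha\min(t,0)$ is nondecreasing in $t$, both rates are at most $\sigma^+_{jk}\le\gamma_c^+$.

Similarly, for $m\ge0$ with $|A^mx|<1$,
$$|x_k|^\alpha|v|\le e^{-(a_j+\alpha\max(a_k,0))m}|A^mv|,\qquad |x|^\alpha|v_k|\le e^{-(a_k+\alpha\max(a_j,0))m}|A^mv|.$$
Both rates in parentheses are at least $\sigma^-_{jk}\ge\gamma_c^-$. Take infima over $m$. ∎

### Step 3. The norm and the multiplier estimate

A *field* is a function $u(z)$ with values in the same $X_n$ as $z$, and with $u(0)=0$. For $j\le k$ put
$$\Delta_{jk}u=u\circ P_{jk}-u\circ P_{j+1,k}-u\circ P_{j,k-1}+u\circ P_{j+1,k-1}.$$
Telescoping gives
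$$u\circ P_{jk}-u\circ P_{j+1,k}=\sum_{l=j}^k\Delta_{jl}u,\qquad u\circ P_{jk}-u\circ P_{j,k-1}=\sum_{l=j}^k\Delta_{lk}u,\qquad u=\sum_{j\le k}\Delta_{jk}u.\tag{7}$$

Say that $u$ has *type* $(j,k)$ if $u=u\circ P_{jk}$ and $u\circ P_{j+1,k}=u\circ P_{j,k-1}=0$. Each $\Delta_{jk}u$ has this type. If $u$ has type $(j,k)$, then $\Delta_{jk}u=u$ and all other $\Delta_{j'k'}u$ vanish.

Let $\|u\|_*\in[0,\infty]$ be the least constant such that
$$|\Delta_{jk}u(z)|\le\|u\|_*\,W_{c(j,k)}(P_{jk}z)\qquad\text{for all }z\text{ and }j\le k.$$
By (7) and Lemma 2(a),
$$|u(z)|\le r^2\|u\|_*|v|.\tag{8}$$

We use these definitions in two ways. A derivative $Dh$ is the field $(x,v)\mapsto Dh(x)v$. A map $h(x)$ is a field defined only on the diagonal $v=x$. The diagonal is preserved by $A$ and $P_{jk}$, so Lemma 3 and estimate (9) below apply in both cases. Write $\iota(x,v)=v$.

**Lemma 3.** For $|x|<1$, let $B(x)$ be a linear operator on the space containing $x$, with $B(0)=0$ and $[B]_\alpha\le\varepsilon$. Then
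$$\|Bu\|_*\le4r^2\varepsilon\|u\|_*,\qquad\|B\iota\|_*\le4\varepsilon.$$

*Proof.* Fix $j\le k$, $c=c(j,k)$ and $z=P_{jk}z$. We have $\Delta_{jk}(Bu)(z)=D_k-D_{k-1}$, where
$$D_l=(Bu)(P_{jl}z)-(Bu)(P_{j+1,l}z).$$
The assumptions on $B$ give
$$|D_l|\le\varepsilon|x_j|^\alpha|u(P_{j+1,l}z)|+\varepsilon|x|^\alpha|u(P_{jl}z)-u(P_{j+1,l}z)|.$$
By (8) and Lemma 2(c), the first term is at most $\varepsilon r^2\|u\|_*U_c(z)$. By (7), the second is at most
$$\varepsilon\|u\|_*\sum_{l'=j}^{l}U_{c(j,l')}(P_{jl'}z)\le\varepsilon r\|u\|_*U_c(z).$$
Here we used $c(j,l')\le c$ and Lemma 2(a). Hence $|\Delta_{jk}(Bu)(z)|\le4r^2\varepsilon\|u\|_*U_c(z)$.

Now group the four terms the other way, into the differences $(Bu)(P_{lk}z)-(Bu)(P_{l,k-1}z)$ for $l=j,j+1$. Each is bounded by
$$\varepsilon r^2\|u\|_*|x_k|^\alpha|v|+\varepsilon\|u\|_*\sum_{l'=l}^kV_{c(l',k)}(P_{l'k}z)\le2r^2\varepsilon\|u\|_*V_c(z),$$
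because $c(l',k)\ge c$. The two bounds together give the first assertion.

For $u=\iota$, the same differences are bounded respectively by
$$\varepsilon(|x_j|^\alpha|v|+|x|^\alpha|v_j|)\le2\varepsilon U_c(z),\qquad\varepsilon(|x_k|^\alpha|v|+|x|^\alpha|v_k|)\le2\varepsilon V_c(z).$$
This gives the second assertion. ∎

### Step 4. The Green operator

Define
$$G_c(m)=\begin{cases}A^{-m}P_{1c},&m<0,\\-A^{-m}P_{c+1,r},&m\ge0.\end{cases}$$
By (4) and the choice of $\delta$, we have $\|G_c(m)\|e^{\Gamma_c(m)}\le e^{-\delta|m|}$. Put
$$(L_mu)(z)=\sum_{j\le k}\chi(A^mP_{jk}x)\,G_{c(j,k)}(m)\,(\Delta_{jk}u)(A^mP_{jk}z),\qquad L=\sum_{m\in\mathbb Z}L_m.$$
A term is understood to be zero when $|A^mP_{jk}x|\ge1$. The $(j,k)$ term has type $(j,k)$, so Lemma 2(b) gives
$$\|L_mu\|_*\le e^{-\delta|m|}\|u\|_*.\tag{9}$$

The operator $A^{-1}G_c(m-1)-G_c(m)$ equals $I$ for $m=0$ and vanishes otherwise. Therefore, for a map $g$ with $\|g\|_*<\infty$,
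$$A^{-1}(Lg)(Ax)-(Lg)(x)=\sum_{j\le k}\chi(P_{jk}x)\Delta_{jk}g(x)=g(x)\tag{10}$$
on a uniform ball that does not depend on $g$.

### Step 5. Iteration

After a dilation, we may assume that $f$ is defined for $|x|<2$ and that $[Df]_\alpha\le\varepsilon$, with $\varepsilon$ as small as we wish. On $|x|<1$ define
$$h^0=0,\qquad H^N=\mathrm{id}+h^N,\qquad g^N=f\circ H^N,\qquad h^{N+1}=Lg^N.$$
Constants $C$ below do not depend on $N$, $m$ or $\varepsilon$.

**Bounded derivatives.** We show by induction that $h^N$ is $C^1$, that $h^N(0)=0$ and $Dh^N(0)=0$, and that $\|Dh^N\|_*\le r^{-2}$.

Suppose this holds for $N$. By (8), $H^N$ is $2$-Lipschitz. Thus $B^N=Df\circ H^N$ vanishes at $0$ and satisfies $[B^N]_\alpha\le2\varepsilon$, and $g^N$ is $4\varepsilon$-Lipschitz. Differentiation gives
$$D(L_mg^N)=L_m(B^N\iota)+L_m(B^NDh^N)+R^N_m,$$
where
$$R^N_m(z)=\sum_{j\le k}\big(D\chi(A^mP_{jk}x)A^mP_{jk}v\big)\,G_{c(j,k)}(m)\,(\Delta_{jk}g^N)(A^mP_{jk}x).$$

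For $z=P_{jk}z$, Lemma 2(c) yields
$$|v|\,|\Delta_{jk}g^N(x)|\le8\varepsilon|v|\min(|x_j|,|x_k|)\le8\varepsilon W_{c(j,k)}(z).$$
The $(j,k)$ term of $R^N_m$ has type $(j,k)$. So, as in (9), $\|R^N_m\|_*\le C\varepsilon e^{-\delta|m|}$.

Put $S^N_m=L_m(B^N\iota)+R^N_m$ and $T^N_mu=L_m(B^Nu)$. Lemma 3 and (9) give
$$\|S^N_m\|_*\le C\varepsilon e^{-\delta|m|},\qquad\|T^N_mu\|_*\le C\varepsilon e^{-\delta|m|}\|u\|_*.\tag{11}$$
The differentiated series therefore converges uniformly. Each $L_mg^N$ vanishes at $0$ together with its derivative. Hence $h^{N+1}$ is $C^1$, vanishes at $0$ together with its derivative, and satisfies
$$Dh^{N+1}=\sum_m\big(S^N_m+T^N_mDh^N\big).\tag{12}$$
For small $\varepsilon$, (11) closes the induction.

**Hölder derivatives.** Regard a field that is linear in $v$ as an operator-valued function of $x$, and put $\|u\|_\alpha=\|u\|_\infty+[u]_\alpha$. Let $\Lambda=3\max_i\max(|a_i|,|b_i|)$.

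Multiplication by $\chi$ or $D\chi$, followed by extension by zero, is bounded in the Hölder norm. In each term of $L_m$ and $R_m^N$, an operator $A^{\pm m}$ occurs three times: on $x$, on $v$, and in $G_c(m)$. Since $\|B^N\|_\alpha\le4\varepsilon$ and $g^N$ is $4\varepsilon$-Lipschitz,
$$\|S^N_m\|_\alpha\le C\varepsilon e^{\Lambda|m|},\qquad\|T^N_mu\|_\alpha\le C\varepsilon e^{\Lambda|m|}\|u\|_\alpha.\tag{13}$$

By (12), $Dh^N$ is the sum, over $1\le l\le N$ and $m_1,\dots,m_l\in\mathbb Z$, of the fields
$$u=T^{N-1}_{m_1}\cdots T^{N-l+1}_{m_{l-1}}S^{N-l}_{m_l}.$$
Write $s=\sum_i|m_i|$. By (8), (11) and (13),
$$\|u\|_\infty\le r^2(C\varepsilon)^le^{-\delta s},\qquad[u]_\alpha\le(C\varepsilon)^le^{\Lambda s}.$$
Take $\vartheta=\delta/(2\delta+2\Lambda)$ and $\beta=\vartheta\alpha$. Then
$$[u]_\beta\le(2\|u\|_\infty)^{1-\vartheta}[u]_\alpha^\vartheta\le2r^2(C\varepsilon)^le^{-\delta s/2}.$$
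These bounds are summable once $C\varepsilon\sum_me^{-\delta|m|/2}<1$. Thus $\sup_N[Dh^N]_\beta<\infty$. Dilating the intervals and the numbers $\gamma_c^\pm$ leaves $\beta$ unchanged.

**Convergence.** We have $g^N-g^{N-1}=\bar B\,(h^N-h^{N-1})$, where
$$\bar B=\int_0^1Df\circ\big((1-t)H^{N-1}+tH^N\big)\,dt,\qquad\bar B(0)=0,\quad[\bar B]_\alpha\le2\varepsilon.$$
Likewise $g^0(x)=\big(\int_0^1Df(tx)\,dt\big)x$. Apply Lemma 3 and (9) on the diagonal. We find that all $\|g^N\|_*$ are finite, and that
$$\|h^1\|_*\le C\varepsilon,\qquad\|h^{N+1}-h^N\|_*\le C\varepsilon\|h^N-h^{N-1}\|_*.$$
By (8), $h^N$ converges uniformly to a map $h$.

For a $C^{1,\beta}$ map $w$ on the unit ball and $0<t<1-|x|$, Taylor's formula gives
$$\|Dw(x)\|\le2\|w\|_\infty/t+t^\beta[Dw]_\beta.$$
Hence $Dh^N$ converges locally uniformly. So $h$ is uniformly $C^{1,\beta}$, with $h(0)=0$ and $Dh(0)=0$.

Finally, apply (10) to $g^N$ and let $N\to\infty$:
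$$A^{-1}h(Ax)-h(x)=f(x+h(x)).$$
This is the equation $H\circ A=F\circ H$. The construction is independent of $n$ when the data are. Proposition 1 is proved. ∎

**Corollary 4.** Let $X$ be a Banach space with a $C^{1,\alpha}$ cutoff as above. Let $A$ be an invertible operator with $\log|\operatorname{spec}A|\subset\bigcup I_i$, where (N$_\alpha$) holds. Then every $C^{1,\alpha}$ germ fixing $0$ with linear part $A$ is $C^{1,\beta}$ linearizable.

*Proof.* Enlarge the intervals slightly and use adapted norms on the spectral subspaces to obtain (4). Apply Proposition 1. ∎

For $I_i=\{\lambda_i\}$, condition (N$_\alpha$) is equivalent to $\alpha>\alpha_*(A)$. This proves Theorem C(1).

## 3. Proof of Theorem A

### The spectral splitting

For $\gamma\notin\Sigma$, the range of $Q_0$ in (2) is
$$\Big\{v:\sup_{n\ge0}e^{-\gamma t_n}|\mathcal A(n,0)v|<\infty\Big\}.$$
This space is nondecreasing in $\gamma$. It is locally constant, because the same projections work for nearby $\gamma$. It is therefore constant on each gap $(b_c,a_{c+1})$. By (1), it is $\{0\}$ for $c=0$ and $X$ for $c=r$.

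In two-sided time, the kernel is described in the same way using $n\le0$, and it is nonincreasing in $\gamma$.

In one-sided time, replace $Q_0$ by the orthogonal projection $Q_0'$ with the same range, and propagate it by $\mathcal A$. Since $Q_0'-Q_0=Q_0(Q_0'-Q_0)(I-Q_0)$, we have
$$\|\mathcal A(m,0)(Q_0'-Q_0)\mathcal A(0,n)\|\le Ce^{\gamma(t_m-t_n)-\lambda(t_m+t_n)}.$$
So (2) persists.

In both cases each gap has a projection family $Q_n^{(c)}$, with nested ranges and oppositely nested kernels. The projections $P_i(n)=Q_n^{(i)}-Q_n^{(i-1)}$ are complementary, invariant and uniformly bounded. For every $\epsilon>0$,
$$\|\mathcal A(m,n)P_i(n)\|\le K_\epsilon\begin{cases}e^{(b_i+\epsilon)(t_m-t_n)},&m\ge n,\\e^{(a_i-\epsilon)(t_m-t_n)},&m\le n.\end{cases}\tag{14}$$

### Rescaling time

Fix $\epsilon$ so small that the intervals $I_i'=[a_i-2\epsilon,b_i+2\epsilon]$ are disjoint and satisfy (N$_\alpha$). For $T>\log\theta$, let $n_s$ be the least $n$ with $t_n\ge sT$. Then $0\le t_{n_s}-sT\le\log\theta$.

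Let $X_s$ be $X$ with the uniformly equivalent norm $\max_i|P_i(n_s)x|$. By (14), if $T$ is large, the operators $B_s=\mathcal A(n_{s+1},n_s)$ satisfy (4) for the intervals $TI_i'$. Fix such a $T$.

For small $\eta$, each $A_n+g_n$ is a diffeomorphism. Its evolution family $\mathcal F(m,n)$ satisfies
$$D\mathcal F(m,n)=\mathcal A(m,n)+\sum_{l=n}^{m-1}\mathcal A(m,l+1)\,\big(Dg_l\circ\mathcal F(l,n)\big)\,D\mathcal F(l,n)\qquad(m\ge n).$$
If $0\le t_m-t_n\le2T$, then $\sum_{l=n}^{m-1}\tau_l\le2\theta T$. Gronwall's inequality gives $\|D\mathcal F(m,n)\|\le C$. The same identity then gives
$$\|D\mathcal F(m,n)-\mathcal A(m,n)\|\le C\eta,\qquad[D\mathcal F(m,n)]_\alpha\le C\sum_{l=n}^{m-1}\tau_l\big(M+\eta[D\mathcal F(l,n)]_\alpha\big).$$
A second application of Gronwall's inequality yields $[D\mathcal F(m,n)]_\alpha\le CM$. Here $C$ is independent of $M$ and of $\eta\le1$. For small $\eta$, the inverse maps also have uniformly bounded and uniformly $\alpha$-Hölder derivatives.

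Put $F_s=\mathcal F(n_{s+1},n_s)$. In one-sided time, extend to $s<0$ by setting $X_s=X_0$ and $F_s=B_s=\sum_ie^{Ta_i}P_i(0)$.

Proposition 1 gives local conjugacies $\mathrm{id}+h_s$. For small $\rho_1$, set
$$H_s=\mathrm{id}+\chi_s(\cdot/\rho_1)h_s.$$
Then $\|DH_s-I\|=O(\rho_1^\beta)$, so the $H_s$ are global diffeomorphisms, and $DH_s^{\pm1}$ are uniformly bounded and $\beta$-Hölder. The maps
$$\tilde F_s=H_{s+1}^{-1}\circ F_s\circ H_s$$
equal $B_s$ on a uniform ball. The number $\eta'=\sup\|D\tilde F_s-B_s\|$ is at most $C\eta+O(\rho_1^\beta)$.

### Making the conjugacy global

The smallness of $\eta'$ required below does not depend on the radius of that ball. Hence $\eta_0$ does not depend on $M$.

Write $x=x^-+x^+$ for the stable and unstable parts. There is $\kappa<1$ with $|Bx^-|\le\kappa|x^-|$ and $|B^{-1}x^+|\le\kappa|x^+|$.

Choose a smooth function $\omega_0$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. For $x\ne0$ set
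$$\omega(x)=\omega_0\Big(\sum_{a_i>0}|x_i|^2\Big/\sum_i|x_i|^2\Big).$$
Then $\|D\omega(x)\|\le C/|x|$. With $\nu=1/(2r)$, we have $\omega=1$ where $|x^-|\le\nu|x^+|$, and $\omega=0$ where $|x^+|\le\nu|x^-|$.

Define $\hat F=B+\omega\cdot(\tilde F-B)$. These maps are $C^1$ and satisfy $\|D\hat F-B\|\le C\eta'$, so they are diffeomorphisms. For each $G\in\{\tilde F,\hat F,B\}$,
$$|G^{\pm1}x-B^{\pm1}x|\le C\eta'|x|,$$
and $G^{\pm1}=B^{\pm1}$ on a uniform ball $|x|\le\rho$.

Consider the open sets
$$D^\pm=\{x:|x^\mp|<\nu\max(\rho,|x^\pm|)\}.$$
For small $\eta'$ they have three properties.

- $\tilde F=\hat F$ on $D^+$, and $\hat F=B$ on $D^-$.
- $G^{\pm1}$ maps $D^\pm$ into itself. Inside the ball it is linear. Outside the ball, this is the cone inequality $\kappa\nu+C\eta'<\nu(\kappa^{-1}-C\eta')$.
- Every orbit of $G^{\pm1}$ enters $D^\pm$. Indeed, outside $D^\pm$ we have $|x^\mp|\ge\nu\max(\rho,|x|)$. So $|x^\mp|$ contracts by the factor $\kappa+C\eta'/\nu<1$ while staying at least $\nu\rho$, which cannot continue forever.

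Using evolution-family notation, define
$$\Omega_s^+=\lim_{m\to\infty}\hat F(s,m)\circ\tilde F(m,s),\qquad\Omega_s^-=\lim_{m\to-\infty}B(s,m)\circ\hat F(m,s).$$
By the three properties, these sequences of diffeomorphisms and their inverses are eventually constant near every point. Hence $\Omega_s^\pm$ are $C^1$ diffeomorphisms, equal to the identity on $D^\pm$. They conjugate $\tilde F$ to $\hat F$ and $\hat F$ to $B$, respectively.

Therefore $\psi_{n_s}=\Omega_s^-\circ\Omega_s^+\circ H_s^{-1}$ conjugates $F$ to $B$ globally, and it equals $H_s^{-1}$ on a uniform ball. Finally, put
$$\psi_n=\mathcal A(n,n_s)\circ\psi_{n_s}\circ\mathcal F(n_s,n).$$
This does not depend on $s$, and it satisfies the conjugacy equation and the normalizations at $0$. Choosing $s$ with $n_s\le n<n_{s+1}$ gives the uniform $C^{1,\beta}$ bounds for $\psi_n^{\pm1}$.

In continuous time, normalize $\mu(1)=1$, replace $n_s$ by the time at which $\log\mu=sT$, and replace the variation-of-constants sum by an integral. The rest of the argument is unchanged. ∎

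## 4. Necessity

Both proofs use the same observation. If $\psi_n$ is a linearization and $\xi_n,\zeta_n$ are orbit segments near $0$, then
$$w_n=\psi_n^{-1}\big(\psi_n(\xi_n)+\psi_n(\zeta_n)\big)\tag{15}$$
is also an orbit segment. For a uniform Lipschitz linearization,
$$|w_n-\xi_n|\le C|\zeta_n|,\qquad|w_n-\zeta_n|\le C|\xi_n|.\tag{16}$$

### Proof of Theorem B

Since (N$_\alpha$) fails, there are $j\le i\le k$ with
$$a_i\le\alpha b_j+b_k,\qquad b_i\ge a_j+\alpha a_k.\tag{17}$$
Use coordinates $(x,y,z)$ together with $r$ auxiliary coordinates. Let $q$ be a smooth compactly supported cutoff, equal to $1$ near $0$, times
$$xz(x^2+z^2)^{(\alpha-1)/2}\,e_y.$$
This expression is homogeneous of degree $1+\alpha$ in $(x,z)$ and smooth where $(x,z)\ne0$. So $q\in C^{1,\alpha}$, and $q$ has the stated properties.

**The linear part.** For $s=1,2,\dots$, put $\epsilon=1/s$. Choose $L_-,L_+>0$, depending on $s$, such that
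$$L_-(b_k+\epsilon-a_i)>\alpha,\quad1+L_-b_j>0,\qquad L_+(b_i-a_j+\epsilon)>\alpha,\quad1-L_+a_k>0.$$
This is possible because, by (17), $b_k+\epsilon-a_i>\max(0,-\alpha b_j)$ and $b_i-a_j+\epsilon>\max(0,\alpha a_k)$.

For a large $\ell=\ell_s$, consider a window $[T_s-L_-\ell,\,T_s+L_+\ell]$. Define rates as follows.

| | $\lambda_x$ | $\lambda_y$ | $\lambda_z$ | $l$-th auxiliary rate |
|---|---|---|---|---|
| in the window, $t<T_s$ | $b_j$ | $a_i$ | $b_k+\epsilon$ | $b_l$ |
| in the window, $t\ge T_s$ | $a_j-\epsilon$ | $b_i$ | $a_k$ | $a_l$ |
| outside all windows | $a_j$ | $a_i$ | $a_k$ | $a_l$ |

On the $s$-th window put
$$\hat x(t)=e^{-\ell+\int_{T_s}^t\lambda_x},\qquad\hat z(t)=e^{-\ell+\int_{T_s}^t\lambda_z},\qquad\hat y(t)=e^{-(1+\alpha)\ell+\int_{T_s}^t\lambda_y}.$$
At the left endpoint,
$$\hat x=e^{-(1+L_-b_j)\ell},\qquad\hat z/\hat x\le e^{-L_-\epsilon\ell},\qquad\hat z/\hat y=e^{-(L_-(b_k+\epsilon-a_i)-\alpha)\ell}.$$
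At the right endpoint,
$$\hat z=e^{-(1-L_+a_k)\ell},\qquad\hat x/\hat z\le e^{-L_+\epsilon\ell},\qquad\hat x/\hat y=e^{-(L_+(b_i-a_j+\epsilon)-\alpha)\ell}.$$
Choose $\ell$ so that these six quantities and $e^{-\ell}$ are at most $1/s$, and so that $L_\pm\ell\ge s$. Then $\hat x,\hat z\le1/s$ throughout the window.

Place the windows disjointly and in order in $(0,\infty)$. Let $A_n$ be diagonal, with entries $\exp\int_{t_n}^{t_{n+1}}\lambda$ for the rates $\lambda$ in the table. The rates are bounded, so (1) holds.

**The spectrum.** The distance from each rate to its own interval tends to $0$ as $|t|\to\infty$. Hence every $\gamma\notin\bigcup I_l$ satisfies (2).

Conversely, if (2) holds, then for every solution $v_n$ the numbers $u_n=e^{-\gamma t_n}|v_n|$ satisfy
$$u_n\le K'e^{-\lambda(t_n-t_{n'})}u_{n'}+K'e^{-\lambda(t_{n''}-t_n)}u_{n''}\qquad(n'\le n\le n'').$$
For $\gamma\in I_l$, take a nonzero solution on the $l$-th auxiliary axis. In each window, $u_n$ is nondecreasing before $T_s$ and nonincreasing afterwards. This contradicts the inequality for large $s$. Thus $\Sigma=\bigcup I_l$.

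**The obstruction.** Suppose a uniform Lipschitz linearization exists. For $t_n$ in the $s$-th window,
$$\xi_n=\hat x(t_n)e_x,\qquad\zeta_n=\hat z(t_n)e_z$$
are orbit segments of the nonlinear system. For large $s$, form $w_n$ by (15), and denote its first three coordinates by $(x_n,y_n,z_n)$. The first and last $t_n$ in the window are within $\log\theta$ of its endpoints. So the endpoint estimates hold at those times up to bounded factors.

The equations for $x$ and $z$ are linear, so $x_n/\hat x(t_n)$ and $z_n/\hat z(t_n)$ are constant. By (16), applied at the first and last times respectively, both constants are $1+O(1/s)$. Also by (16), $y_n/\hat y(t_n)=O(1/s)$ at both the first and last times.

On the other hand,
$$\frac{y_{n+1}}{\hat y(t_{n+1})}-\frac{y_n}{\hat y(t_n)}=\eta\tau_n\frac{x_nz_n(x_n^2+z_n^2)^{(\alpha-1)/2}}{\hat y(t_{n+1})}\ge0.$$
When $|t_n-T_s|\le1+\log\theta$, the last fraction is bounded below by a positive constant independent of $s$. The corresponding $\tau_n$ sum to at least $1$. So the total increase of $y_n/\hat y(t_n)$ is bounded below independently of $s$. This is a contradiction. ∎

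### Proof of Theorem C(2)

Choose $j\le i\le k$ with
$$\lambda_j+\alpha\lambda_k\le\lambda_i\le\alpha\lambda_j+\lambda_k.\tag{18}$$
Hyperbolicity forces $j<k$. Passing to inverse maps if necessary, assume $\lambda_j<0$.

Choose $A$-invariant lines or planes $Y_j,Y_k$, and an inner product for which they are orthogonal and $A$ acts on them as similarities of ratios $e^{\lambda_j},e^{\lambda_k}$. Fix unit vectors $e_j\in Y_j$ and $e_k\in Y_k$.

Let $\phi\ne0$ be the real part of an eigenvector of the transpose of $A$ whose eigenvalue has modulus $e^{\lambda_i}$. The covectors $\phi_n=\phi\circ A^{-n}$ satisfy $|\phi_n|\asymp e^{-\lambda_in}$ for $n\in\mathbb Z$.

**One stage of the construction.** Given $\rho>0$ and a large $\ell$, put
$$\xi_n=e^{-\ell}A^ne_j,\qquad\zeta_n=e^{-\ell}A^ne_k,$$
$$m_n=\min(|\xi_n|,|\zeta_n|),\qquad M_n=\max(|\xi_n|,|\zeta_n|),\qquad\omega_n=e^{-\lambda_in}m_n.$$
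Thus $M_n=|\xi_n|$ for $n\le0$, and $M_n=|\zeta_n|$ for $n\ge0$.

Let $N$ be the largest integer with $M_{-N}\le\rho$. If $\lambda_k>0$, let $N'$ be the largest integer with $M_{N'}\le\rho$. If $\lambda_k<0$, put $N'=1$. Set
$$S=\sum_{n=-N}^{N'-1}\omega_nM_n^\alpha.$$

By (18), $\omega_nM_n^\alpha$ is nondecreasing for $n\le0$ and nonincreasing for $n\ge0$. Hence $S\ge N(\rho e^{\lambda_j})^\alpha\omega_{-N}$. If $\lambda_k>0$, also $S\ge N'(\rho e^{-\lambda_k})^\alpha\omega_{N'}$. We can therefore fix $\ell$ so large that
$$S\ge\omega_{-N},\qquad\text{and}\qquad S\ge\omega_{N'}\ \text{ if }\lambda_k>0.\tag{19}$$

Fix $\kappa>0$, independently of the stage, with
$$2\kappa<1-e^{-\min(|\lambda_j|,|\lambda_k|)},\qquad\Big(\frac{1+\kappa}{1-\kappa}\Big)^2<e^{\lambda_k-\lambda_j}.$$
For $-N\le n<N'$, let $D_n$ be the ball with centre $\xi_n+\zeta_n$ and radius $\kappa M_n$. These balls are disjoint. Indeed, if $n\ne n'$ and $M_n\ge M_{n'}$, then comparing the component that is dominant at time $n$ shows that the centres are more than $2\kappa M_n$ apart.

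Let $u_n$ be the unit vector along $\zeta_n$ if $n\le0$, and along $\xi_n$ if $n>0$. Choose a unit vector $v_n$ with $\phi_{n+1}(v_n)=|\phi_{n+1}|$. Let $\chi$ be a smooth bump supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Define
$$f_n(w)=\chi\Big(\frac{w-\xi_n-\zeta_n}{\kappa M_n}\Big)M_n^\alpha\langle w,u_n\rangle v_n.$$
Then $\|Df_n\|\le CM_n^\alpha$ and $\|D^2f_n\|\le CM_n^{\alpha-1}$, so $[Df_n]_\alpha\le C$. Also $f_n$ vanishes on $Y_j\cup Y_k$, since one of these spaces misses $D_n$ and the other is orthogonal to $u_n$.

Perform infinitely many stages, with $\rho\to0$ so quickly that all the balls are disjoint. The sum $f$ of all the bumps is $C^{1,\alpha}$, satisfies $f(0)=0$ and $Df(0)=0$, and vanishes on $Y_j\cup Y_k$. In particular, every $\xi_n$ and $\zeta_n$ above is an orbit of $A+f$.

**The obstruction.** Suppose $\psi$ is a $C^1$ linearization of $A+f$. The $C^1$ map
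$$R(\xi,\zeta)=\psi^{-1}(\psi(\xi)+\psi(\zeta))-\xi-\zeta$$
vanishes when either argument vanishes. So $DR(0,0)=0$, and
$$|R(\xi,\zeta)|\le o(1)\min(|\xi|,|\zeta|)\qquad\text{as }(\xi,\zeta)\to0.\tag{20}$$

At a late stage, put $R_n=R(\xi_n,\zeta_n)$ and $w_n=\xi_n+\zeta_n+R_n$. By (15), $R_{n+1}=AR_n+f(w_n)$. Hence
$$\phi_{n+1}(R_{n+1})-\phi_n(R_n)=\phi_{n+1}(f(w_n)).\tag{21}$$
By (20), $|R_n|\le\kappa m_n/2$. So for $-N\le n<N'$, the right side of (21) is at least $|\phi_{n+1}|M_n^\alpha m_n/2$. Summing gives
$$\phi_{N'}(R_{N'})-\phi_{-N}(R_{-N})\ge c_0S,\tag{22}$$
with $c_0>0$ independent of the stage.

By (19) and (20), $\phi_{-N}(R_{-N})=o(S)$ along the stages. If $\lambda_k>0$, the same holds for $\phi_{N'}(R_{N'})$, contradicting (22).

Now suppose $\lambda_k<0$. On every ball of every stage, the ratio of the norms of the orthogonal $Y_k$- and $Y_j$-components is at most $(1+\kappa)/(1-\kappa)$. For $w_n$ with $n\ge1$, this ratio is at least $e^{\lambda_k-\lambda_j}(1-\kappa)/(1+\kappa)$, which is larger. Thus $f(w_n)=0$, and by (21), $\phi_n(R_n)$ is constant for $n\ge1$.

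As $n\to\infty$, we have $\xi_n,\zeta_n\to0$, and $\omega_n$ stays bounded because $\lambda_j\le\lambda_i$. By (20), the constant is zero. So $\phi_{N'}(R_{N'})=0$, again contradicting (22). ∎
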